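\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\title[A short construction of classical solutions]{A short construction of classical solutions of the Boltzmann equation with irregular initial data}
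\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of a theorem of Henderson, Snelson, and Tarfulea: the inhomogeneous, non-cutoff Boltzmann equation has a local classical solution for any bounded initial data that decays in velocity at a polynomial rate greater than $3+2s$ and is bounded below on one ball. The only regularity results we quote are two local estimates for linear equations, due to Imbert and Silvestre. No earlier theorem on existence, continuation, lower bounds, or global regularity for the Boltzmann equation is needed. A single argument covers all soft potentials and Maxwell molecules.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Boltzmann equation, which governs the density $f(t,x,v)\geq0$ of a dilute gas at time $t\geq 0$, position $x\in\R^3$, and velocity $v\in\R^3$:
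\begin{equation}\label{e.boltz}
Yf=Q(f,f),\qquad Y:=\partial_t+v\cdot\nabla_x .
\end{equation}
Henderson, Snelson, and Tarfulea \cite{HST} proved that, without angular cutoff, this equation has classical solutions starting from large data that is merely bounded and may vanish outside a small ball. Their proof builds on several long papers about \eqref{e.boltz} and extends one of them to a new range of parameters. Our goal is to obtain the same theorem directly from the local linear theory.

\subsection{The collision operator}

We set
\[
Q(g,h)=\int_{\R^3}\int_{\Sp}B\,[g(v_*')h(v')-g(v_*)h(v)]\dd\sigma\dd v_*,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Here $B=|v-v_*|^\gamma b(\cos\theta)$, the angle between $\sigma$ and $v-v_*$ is $\theta$, and
\begin{equation}\label{e.b}
c_b\theta^{-1-2s}\leq b(\cos\theta)\sin\theta\leq c_b^{-1}\theta^{-1-2s}.
\end{equation}
The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. We may therefore symmetrize $b$ without changing $Q(f,f)$, and assume that \eqref{e.b} holds for $\theta\leq\pi/2$ and that $b=0$ for $\theta>\pi/2$.

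\subsection{Main result}

Let $L^\infty_q$ be the space with norm $\|h\|_q=\sup\vv^q|h|$, where $\vv=(1+|v|^2)^{1/2}$. The kinetic H\"older spaces $C^\kappa_\ell$ are recalled in Section \ref{s.holder}. All constants may depend on $\gamma$, $s$, and $c_b$.

\begin{theorem}\label{t.main}
Let $\gamma\in(-3,0]$, $s\in(0,1)$, and $q>3+2s$. Suppose that $0\leq\fin\in L^\infty_q(\R^6)$ and that $\fin\geq\delta>0$ in some ball $B_{r_0}(x_m,v_m)$. There are $T>0$, depending only on $q$ and $\|\fin\|_q$, and $0\leq f\in L^\infty_q([0,T]\times\R^6)$ with the following properties.
\begin{enumerate}
\item[(a)] In $(0,T]\times\R^6$, the functions $Yf$ and $Q(f,f)$ are continuous and equal. For each compact $\Omega\subset(0,T]\times\R^6$, one has $\|f\|_{C^{2s+\alpha}_\ell(\Omega)}\leq C$, with $C,\alpha>0$ depending only on $\Omega$, $q$, $\|\fin\|_q$, $\delta$, $r_0$, $x_m$, and $v_m$.
\item[(b)] Let $m\geq0$, let $k$ be a multi-index in $(t,x,v)$, and let $q(k,m)=m+C_s(1+|k|)$, where $C_s$ depends only on $s$. If $\fin\in L^\infty_{q(k,m)}$, then $\|D^kf\|_{L^\infty_m(\Omega\times\R^3)}\leq C$ for each compact $\Omega\subset(0,T]\times\R^3$, with $C$ depending on $k$, $m$, $\Omega$, and $\fin$. In particular, if $\fin$ decays faster than every polynomial, then $f$ is $C^\infty$ for $t>0$, and these bounds hold for all $k$ and $m$.
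\item[(c)] For each $\varphi\in C^1_{t,x}C^2_v$ with compact support in $[0,T)\times\R^6$,
\begin{equation}\label{e.data}
\int_{\R^6}\fin\,\varphi(0)\dd v\dd x+\int_0^T\!\!\int_{\R^3}\!\int_{\R^3}[fY\varphi+Q(f,f)\varphi]\dd v\dd x\dd t=0 .
\end{equation}
\end{enumerate}
\end{theorem}

We make three comments on the statement.
\begin{itemize}
\item For $\gamma<0$, this is \cite[Theorem 1.1]{HST}. The linear form of $q(k,m)$, and part (b) for $\gamma=0$, come out of our proof with no extra work.
\item In \eqref{e.data} the $v$-integral is taken first, and it is bounded in $(t,x)$. The arXiv version of \cite{HST} prints the initial term with the opposite sign. We use the sign given by integration by parts.
\item We do not address the other results of \cite{HST}, such as uniqueness.
\end{itemize}

\subsection{Related work}

\subsubsection{The original proof}
In \cite{HST}, approximate solutions come from the local existence theorems of \cite{HSTlocal,HW} in high Sobolev spaces. They are extended to a common time by a continuation criterion, and bounded below using \cite{HSTlower}. Their regularity comes from the global theory of Imbert--Silvestre \cite{ISglobal}, which \cite{HST} extends to $\gamma+2s<0$ by means of a second change of variables. That theory in turn rests on the local H\"older and Schauder estimates of \cite{ISharnack,ISschauder}. We keep these two linear estimates and replace everything else by the arguments below.

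\subsubsection{Other well-posedness results}
Silvestre--Snelson \cite{SS} treat weighted $L^\infty$ data near a Maxwellian. He--Ji--Li \cite{HJL} construct mild solutions for data away from vacuum, and Chen--Nguyen--Yang \cite{CNY} treat small data in critical spaces. The sequel \cite{HSTdecay} proves finer decay estimates and uses Theorem \ref{t.main} as an input. See \cite{DS} for recent progress on uniqueness. We know of no proof of Theorem \ref{t.main} other than the original one.

\subsection{Difficulties and proof ideas}

\subsubsection{Approximation}
We mollify and delay the first argument of $Q$, cut off large velocities, and add a small diffusion of order $2s$. The resulting problem is linear on each time step, so it is globally solvable and there is nothing to continue. Delayed mollifiers go back at least to \cite{CKN}, and a fractional regularization of the Boltzmann equation is used in \cite{AMSY}. Decay is propagated with polynomial barriers, as in \cite{IMSdecay,HST}. Our bound is linear in the higher norm, so one application of Gr\"onwall's inequality handles any weight.

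\subsubsection{Lower bounds}
Only local positivity is needed, with no rate. We consider the open set on which the approximations are uniformly positive, and show with two bump functions that it is the whole domain. The underlying mechanism, in which collisions spread mass in $v$ and transport spreads it in $x$, is that of \cite{Carleman,IMSlower,HSTlower}.

\subsubsection{Large velocities}
This is the main difficulty. The kernel at a given velocity depends on $f$ at all velocities, so the Schauder estimate requires a H\"older exponent that does not degenerate as $|v|\to\infty$. We remove the anisotropy with the linear map of \cite{CSS,ISglobal}, but apply it only on cylinders whose size is a negative power of $\vv$. This costs a power of $\vv$ in the H\"older constant, which interpolation with the decay of $f$ recovers. In return, the sign of $\gamma+2s$ becomes irrelevant, and on each cylinder the kernel lies between two fixed homogeneous kernels. The hypotheses of the linear theorems are then quick to check.

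\subsubsection{Higher regularity}
Bootstrapping with increments is standard \cite{CC,ISglobal}. We take $k$-th order differences along Galilean translations, which commute with the equation. The bootstrap becomes one induction on $k$, with no commutators, and derivatives appear only at the end.

\subsection{Notation}
We write $z=(t,x,v)$ and $\hat w=w/|w|$. The notation $A\lesssim B$ means $A\leq CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. We fix a smooth radial $\chi$ on $\R^3$ with $1_{B_1}\leq\chi\leq1_{B_2}$, and set $\chi_r=\chi(\cdot/r)$. The artificial diffusion is
\[
\cV h(v)=\pv\int(h(v+w)-h(v))J(w)\dd w,\qquad J(w)=|w|^{-3-2s}1_{|w|\leq1}.
\]

\subsection{Outline of the paper}
Section \ref{s.prelim} states the quoted results and bounds the collision kernel. Section \ref{s.cov} derives linear estimates valid for large velocities. Section \ref{s.exist} proves Theorem \ref{t.main}. Appendix \ref{s.app} contains two elementary lemmas.

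\section{Preliminaries}\label{s.prelim}

\subsection{Kinetic H\"older spaces}\label{s.holder}
Following \cite{ISschauder}, give $t$, $x$, and $v$ the degrees $2s$, $1+2s$, and $1$, and let
\[
d_\ell(z_1,z_2)=\min_{w\in\R^3}\max\{|t_1-t_2|^{\frac1{2s}},|x_1-x_2-(t_1-t_2)w|^{\frac1{1+2s}},|v_1-w|,|v_2-w|\}.
\]
The seminorm $[h]_{C^\kappa_\ell(\Omega)}$ is the least $C$ such that each $z_0\in\Omega$ admits a polynomial $P$ of degree less than $\kappa$ with $|h-P|\leq Cd_\ell(\cdot,z_0)^\kappa$ in $\Omega$. Adding $\|h\|_{L^\infty(\Omega)}$ gives the norm. These spaces are preserved by the maps
\[
(t,x,v)\mapsto(t_0+\tau t,\ x_0+\tau(Mx+tv_0),\ v_0+Mv),\qquad \tau>0,\ M\in GL_3(\R).
\]
On bounded sets $|z_1-z_2|\lesssim d_\ell(z_1,z_2)^{\min(1,2s)}$, so Euclidean H\"older continuity implies kinetic H\"older continuity with a smaller exponent. We use the cylinders
\[
Q_r=(-r^{2s},0]\times B_{r^{1+2s}}\times B_r,\qquad Q'=(-\tfrac14,0]\times B_{1/8}\times B_{1/2}\subset Q_{1/2}.
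\]

Whenever we write $C^{2s+\alpha}_\ell$, we take $\alpha>0$ so small that no monomial has degree in $(2s,2s+\alpha]$. Then $C^{1,1}$ functions are locally $C^{2s+\alpha}_\ell$, and the polynomials $P$ are affine in $(t,v)$ and independent of $x$. Setting $\beta=s/(1+2s)$, the bound $\|h\|_{C^{2s+\alpha}_\ell(Q_{1/2})}\leq1$ therefore implies
\begin{equation}\label{e.origin}
|h(z)-h(0)|\lesssim|z|^{2\beta},\qquad|h(0,0,w)+h(0,0,-w)-2h(0)|\lesssim|w|^{2s+\alpha},
\end{equation}
for $z\in Q'$ and $w\in B_{1/2}$.

\subsection{Carleman representation}
We recall two classical identities; see \cite{ADVW,Silvestre}. The vectors $u=v_*'-v$ and $w=v'-v$ are orthogonal, $v_*=v+u+w$, and $\tan(\theta/2)=|w|/|u|$. Carleman's change of variables reads
\begin{equation}\label{e.carleman}
\iint B\,\Phi\dd\sigma\dd v_*=\int_{\R^3}\int_{w^\perp}a(|u|,|w|)\,\Phi\dd u\dd w,\qquad
a=\frac{4B}{|w||u+w|}\approx\frac{|u|^{\gamma+2s+1}}{|w|^{3+2s}}1_{|w|\leq|u|}.
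\end{equation}
Define $K_g(v,w)=\int_{w^\perp}g(v+u)a(|u|,|w|)\dd u$, which is even in $w$. For $g\in C_c^\infty$, the cancellation lemma states that
\begin{equation}\label{e.cancel}
\pv\int(K_g(v,w)-K_g(v+w,w))\dd w=c_g(v):=C_b\int g(v+u)|u|^\gamma\dd u,
\end{equation}
with a constant $C_b>0$. Consequently,
\begin{equation}\label{e.Q}
Q(g,h)=L_gh+c_gh,\qquad L_gh(v)=\pv\int(h(v+w)-h(v))K_g(v,w)\dd w .
\end{equation}
As usual, \eqref{e.Q} gives the pointwise meaning of $Q$ for less regular functions. Both terms commute with simultaneous translations of $g$ and $h$. Since $|w|\leq|u|$, we also have:
\begin{equation}\label{e.range}
\text{if $g$ is supported in $\overline B_r$, then $Q(g,h)(v)$ depends only on the values of $h$ in $\overline B_{2|v|+r}$.}
\end{equation}

\subsection{Local regularity estimates}
Let $K(z,w)\geq0$ be even in $w$, and consider
\begin{equation}\label{e.linear}
Yh=\cL h+F\ \text{ in }Q_1,\qquad\cL h(z)=\pv\int(h(t,x,v+w)-h(z))K(z,w)\dd w .
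\end{equation}
Both theorems below assume the nondegeneracy condition
\begin{equation}\label{e.nondeg}
\int_{B_r}(w\cdot\omega)_+^2K(z,w)\dd w\geq\lambda r^{2-2s}\qquad\text{for all }r>0,\ \omega\in\Sp .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{ISharnack}}]\label{t.dg}
Suppose that the following hold for each $(t,x)\in(-1,0]\times B_1$, which we omit from the notation. For $v\in B_2$ and $r>0$, we have \eqref{e.nondeg} and
\begin{equation}\label{e.upper}
\int_{|w|>r}K(v,w)\dd w+\int_{|w|>r,\ v+w\in B_2}K(v+w,w)\dd w\leq\Lambda r^{-2s}.
\end{equation}
For $\varphi$ supported in $B_2$,
\begin{equation}\label{e.coer}
-\int\varphi\,\cL\varphi\dd v\geq\lambda\iint_{\R^6}\frac{|\varphi(v)-\varphi(v')|^2}{|v-v'|^{3+2s}}\dd v\dd v'-\Lambda\|\varphi\|_{L^2}^2 .
\end{equation}
For $v\in B_{7/4}$ and $0<r\leq1/4$,
\begin{align}
\Big|\pv\int_{B_{1/4}}(K(v,w)-K(v+w,w))\dd w\Big|&\leq\Lambda,\label{e.c1}\\
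\Big|\pv\int_{B_r}w\,(K(v,w)-K(v+w,w))\dd w\Big|&\leq\Lambda(1+r^{1-2s})\quad\text{if }s\geq\tfrac12 .\label{e.c2}
\end{align}
Then there are $C,\alpha>0$, depending only on $s,\lambda,\Lambda$, such that bounded solutions of \eqref{e.linear} satisfy the Euclidean H\"older estimate
\[
\|h\|_{C^\alpha(Q')}\leq C\big(\|h\|_{L^\infty((-1,0]\times B_1\times\R^3)}+\|F\|_{L^\infty(Q_1)}\big).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{ISschauder}}]\label{t.schauder}
Let $\alpha>0$ be small and $\alpha'=2s\alpha/(1+2s)$. Suppose that, for all $z,z_1,z_2\in Q_1$, $r>0$, and $\varphi\in C^2(B_r)$, we have \eqref{e.nondeg} and
\begin{gather}
\int_{B_r}|w|^2K(z,w)\dd w\leq\Lambda r^{2-2s},\label{e.upper2}\\
\iint_{B_r\times B_r}|\varphi(v)-\varphi(v')|^2K(z,v'-v)\dd v\dd v'\geq\lambda\iint_{B_{r/2}\times B_{r/2}}\frac{|\varphi(v)-\varphi(v')|^2}{|v-v'|^{3+2s}}\dd v\dd v',\label{e.coer2}\\
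\int_{B_r}|w|^2|K(z_1,w)-K(z_2,w)|\dd w\leq\Lambda r^{2-2s}d_\ell(z_1,z_2)^{\alpha'}.\label{e.Kholder}
\end{gather}
Then solutions $h\in C^{2s+\alpha'}_\ell(Q_1)$ of \eqref{e.linear} satisfy, with $C$ depending only on $s,\alpha,\lambda,\Lambda$,
\[
\|h\|_{C^{2s+\alpha'}_\ell(Q_{1/2})}\leq C\big(\|h\|_{C^\alpha_\ell([-1,0]\times B_1\times\R^3)}+\|F\|_{C^{\alpha'}_\ell(Q_1)}\big).
\]
\end{theorem}

\subsection{Estimates for the collision operator}
Throughout this subsection, $p>3+2s$. We use the elementary bounds
\begin{equation}\label{e.elem}
\int_{\R^3}\br{v+u}^{-p}|u|^\kappa\dd u\lesssim\vv^\kappa\quad(-3<\kappa\leq2s),\qquad
\int_{\Sp}\br{v\cdot\omega}^{-\kappa}\dd\omega\lesssim\vv^{-1}\quad(\kappa>1).
\end{equation}
In particular, $|c_g|\lesssim\|g\|_p$. The estimates on $K_g$ all follow from one pointwise bound.

\begin{lemma}\label{l.kernel}
We have
\begin{equation}\label{e.point}
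|K_g(v,w)|\lesssim\|g\|_p\,\vv^{\gamma+2s+1}\br{v\cdot\hat w}^{2-p}|w|^{-3-2s}.
\end{equation}
As a consequence,
\begin{gather}
\int_{\Sp}|K_g(v,r\omega)|\dd\omega\lesssim\|g\|_p\vv^{2s}r^{-3-2s}\qquad\text{for }r>0,\label{e.sphere}\\
|K_g(v,w)|\lesssim\|g\|_p\vv^{-p}\qquad\text{if }\br{v+w}\leq\vv/2,\label{e.inward}\\
\int_{|w|>r}(|h(v+w)|+|h(v)|)|K_g(v,w)|\dd w\lesssim r^{-2s}\vv^{2s-p}\|g\|_p\|h\|_p\qquad\text{for }0<r\leq1.\label{e.far}
\end{gather}
\end{lemma}

\begin{proof}
Let $\kappa=\gamma+2s+1\in(-2,p-2)$. We must bound $\int_{w^\perp}\br{v+u}^{-p}|u|^\kappa\dd u$. The plane $v+w^\perp$ is at distance $|v\cdot\hat w|$ from the origin, so the region $\vv/2\leq|u|\leq2\vv$ contributes at most $C\vv^\kappa\br{v\cdot\hat w}^{2-p}$. Elsewhere $\br{v+u}\gtrsim\vv+|u|$, and the contribution is at most $C\vv^{\kappa+2-p}$, which is no larger. This proves \eqref{e.point}, and \eqref{e.sphere} follows from \eqref{e.elem} and $\gamma\leq0$.

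If $\br{v+w}\leq\vv/2$, then $|v|\geq1$ and $|v+w|\leq|v|/2$. Hence $|w|\geq|v|/2$ and $2v\cdot w+|w|^2\leq0$, so $|v\cdot\hat w|\geq|v|/4$. Now \eqref{e.point} gives \eqref{e.inward}. For \eqref{e.far}, use \eqref{e.inward} and $\|h\|_{L^1}\lesssim\|h\|_p$ on the term $h(v+w)$ in this region, and \eqref{e.sphere} for the rest.
\end{proof}

The next lemma concerns the adjoint kernel. For smooth $g$, the part of $K_g(v+w,w)-K_g(v,w)$ that is even in $w$ is $O(|w|^{-1-2s})$ as $w\to0$, and the odd part is $O(|w|^{-2-2s})$. The principal values in \eqref{e.cancel} and \eqref{e.adj3} may thus be taken with ellipsoids in place of balls.

\begin{lemma}\label{l.adjoint}
For $g,h\in C_c^\infty(\R^3)$ and $\varphi\in C^2_c(\R^3)$,
\begin{gather}
\int_{|w|>1}|K_g(v+w,w)|\dd w\lesssim\|g\|_p\vv^{2s},\label{e.adj1}\\
\Big|\int\varphi\,Q(g,h)\dd v\Big|\lesssim\|g\|_p\|\varphi\|_{C^2}\int\vv^{2s}|h|\dd v.\label{e.adj2}
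\end{gather}
If $s\geq1/2$ and $\Phi$ is odd, Lipschitz, and supported in $B_r$, then
\begin{equation}\label{e.adj3}
\Big|\pv\int\Phi(w)K_g(v+w,w)\dd w\Big|\lesssim\|g\|_p\operatorname{Lip}(\Phi)\,r^{2-2s}\vv^{\gamma+2s-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.carleman} and the pre-post-collisional change of variables, respectively,
\begin{align*}
\int\Phi(w)K_g(v+w,w)\dd w&=\iint B\,g(v_*)\Phi(v'-v)\dd\sigma\dd v_*,\\
\int\varphi\,Q(g,h)\dd v&=\iiint B\,g(v_*)h(v)(\varphi(v')-\varphi(v))\dd\sigma\dd v_*\dd v.
\end{align*}
Let $d=|v-v_*|$, and split $w=v'-v=w_\parallel+w_\perp$ along and across $v-v_*$. Then $|w|\approx d\theta$ and $|w_\parallel|\approx d\theta^2$. Rotating $\sigma$ by $\pi$ about $v-v_*$ preserves $B$ and changes the sign of $w_\perp$. We average over this rotation.

Both $1_{|w|>1}$ and the average of $(\varphi(v')-\varphi(v))/\|\varphi\|_{C^2}$ are bounded by $C\min(1,\br d^2\theta^2)$. The integral of this against $B\dd\sigma$ is at most $Cd^\gamma\br d^{2s}$, so \eqref{e.elem} gives \eqref{e.adj1} and \eqref{e.adj2}. Since $\Phi$ is odd, its average is at most $\operatorname{Lip}(\Phi)|w_\parallel|1_{|w|\leq r}$, and
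\[
\int B|w_\parallel|1_{|w|\leq r}\dd\sigma\lesssim d^{\gamma+1}\int_0^{Cr/d}\theta^{1-2s}\dd\theta\lesssim r^{2-2s}d^{\gamma+2s-1}.
\]
As $\gamma+2s-1>-3$, \eqref{e.elem} gives \eqref{e.adj3}.
\end{proof}

\section{Change of variables and regularity estimates}\label{s.cov}

Fix $T_*>0$ and let $D=(0,T_*)\times\R^3$. We use the following classes, which are local in $(t,x)$ and global in $v$.

\begin{definition}
A family of functions $h$ on $D\times\R^3$ is \emph{bounded in $\cH_p$} if, for each compact $\Omega\subset D$, there are $C,\alpha>0$ such that every member satisfies
\[
|h(z)|\leq C\vv^{-p},\qquad|h(z+\xi)-h(z)|\leq C\vv^{-p}|\xi|^\alpha\qquad\text{for }z\in\Omega\times\R^3,\ |\xi|\leq1/C.
\]
It is \emph{bounded in $\cS_p$} if the second inequality holds with exponent $2\beta$ and, in addition,
\[
|h(t,x,v+w)+h(t,x,v-w)-2h(z)|\leq C\vv^{-p}|w|^{2s+\alpha}\qquad\text{for }z\in\Omega\times\R^3,\ |w|\leq1.
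\]
For a sequence, we allow finitely many terms to be discarded, depending on $\Omega$.
\end{definition}

\begin{lemma}\label{l.bilinear}
Let $p>3+2s$. If $g$ is bounded in $\cH_p$ and $h$ is bounded in $\cS_p$, then $Q(g,h)$ is bounded in $\cH_{p-2}$.
\end{lemma}

\begin{proof}
For $r\leq 1$, let $Q^r$ be given by \eqref{e.Q} with the integral restricted to $|w|>r$. Evenness of $K_g$ and \eqref{e.sphere} give
\begin{equation}\label{e.near}
|Q(g,h)-Q^r(g,h)|\lesssim\vv^{2s-p}r^\alpha .
\end{equation}
By \eqref{e.far}, $|Q^1(g,h)|\lesssim\vv^{2s-p}$. By \eqref{e.far}, bilinearity, and translation invariance, the $\xi$-increment of $Q^r(g,h)$ is at most $Cr^{-2s}\vv^{2s-p}|\xi|^\alpha$. Choose $r=|\xi|^{\alpha/(2s+\alpha)}$.
\end{proof}

Now let $\Omega\subset D$ be compact, and let $\Omega'\subset D$ be a compact neighborhood of $\Omega$. Assume that, for some $p>3+2s$ and $M,\mu>0$,
\begin{equation}\label{e.g}
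\mu1_{B_3}(v)\leq g(t,x,v)\leq M\vv^{-p}\qquad\text{in }\Omega'\times\R^3 .
\end{equation}
Fix $z_0\in\Omega\times\R^3$, let $R=\br{v_0}$, and let $0\leq\nu\leq R^{-3}$. In the rest of this section, constants and exponents are independent of $z_0$ and $\nu$.

Write $v_0=|v_0|e$ with $|e|=1$. Let $A$ be the linear map that sends $e$ to $e/R$ and fixes $e^\perp$. Then
\begin{equation}\label{e.A}
|A^{-1}w|=\br{v_0\cdot\hat w}|w|.
\end{equation}
Define
\[
\tau=cR^{-3},\qquad\rho^{2s}=\tau R^{\gamma+2s},\qquad\cT(t,x,v)=\big(t_0+\tau t,\ x_0+\tau(\rho Ax+tv_0),\ v_0+\rho Av\big).
\]
We choose $c>0$, depending on $\Omega$ and $\Omega'$, so that $\rho\leq1/10$ and $\cT$ maps $[-1,0]\times\overline B_1\times\overline B_4$ into $\Omega'\times B_1(v_0)$. The Lipschitz constant of $\cT$ is at most $C$. That of $\cT^{-1}$ is at most $CR^2/(\tau\rho)\leq CR^{N_0}$, where $N_0=8/s$. For $z\in(-1,0]\times B_1\times B_3$, set
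\[
\bar K(z,w)=\begin{cases}\tau\rho^3R^{-1}\big[K_g(\cT z,\rho Aw)+\nu J(\rho Aw)\big],&|w|\leq1,\\ |w|^{-3-2s},&|w|>1.\end{cases}
\]

\begin{lemma}\label{l.cov}
Let $\cC=\{w:|w\cdot e|\leq|w-(w\cdot e)e|\}$. There are $\lambda>0$ and a function $\Theta$ on $\Sp$, independent of $z$, with $\int_{\Sp}\Theta\lesssim1$ and
\begin{equation}\label{e.sandwich}
\lambda1_\cC(w)\leq|w|^{3+2s}\bar K(z,w)\leq\Theta(\hat w).
\end{equation}
Hence $\bar K$ satisfies \eqref{e.nondeg}, \eqref{e.upper}, \eqref{e.upper2}, and \eqref{e.coer2}. If $g$ is smooth and compactly supported in $v$, then $\bar K$ also satisfies \eqref{e.coer}, \eqref{e.c1}, and \eqref{e.c2}.
\end{lemma}

\begin{proof}
We write $\tilde v=v_0+\rho Av$ and $\tilde w=\rho Aw$, and omit $(t,x)$.

\smallskip\noindent\emph{Step 1: Upper bound.}
By \eqref{e.point}, at all velocities in $B_2(v_0)$, the kernel $K_g+\nu J$ is bounded by
\[
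K_0(w)=C\big(MR^{\gamma+2s+1}\br{v_0\cdot\hat w}^{2-p}+\nu\big)|w|^{-3-2s}.
\]
Using \eqref{e.A}, polar coordinates, and \eqref{e.elem},
\begin{equation}\label{e.key}
\tau\int_{|A^{-1}w|>\rho}K_0\dd w\lesssim MR\int_{\Sp}\br{v_0\cdot\omega}^{2+2s-p}\dd\omega+\nu R^{-\gamma}\lesssim M+\nu R^3.
\end{equation}
This is where the threshold $p>3+2s$ is essential. The rescaled kernel $\tau\rho^3R^{-1}K_0(\rho Aw)$ is homogeneous of degree $-3-2s$, and \eqref{e.key} is its integral over $|w|>1$. This gives the upper bound in \eqref{e.sandwich}.

\smallskip\noindent\emph{Step 2: Lower bound.}
Let $w\in\cC$ with $|w|\leq1$. Then $|v_0\cdot\tilde w|\leq\rho|w\cdot e|\leq|\tilde w|$, so the plane $\tilde v+\tilde w^\perp$ passes within distance $2$ of the origin. It meets $B_3\setminus B_1(\tilde v)$ in a set of area at least $4\pi$. At points $\tilde v+u$ of this set, we have $g\geq\mu$, $|u|\geq|\tilde w|$, and $|u|\approx R$. Thus $K_g(\tilde v,\tilde w)\gtrsim\mu R^{\gamma+2s+1}|\tilde w|^{-3-2s}$. Since $|\tilde w|\leq\rho|w|$, we obtain \eqref{e.sandwich}. Conditions \eqref{e.nondeg}, \eqref{e.upper}, and \eqref{e.upper2} follow at once, and \eqref{e.coer2} follows from Lemma \ref{l.cone}.

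\smallskip\noindent\emph{Step 3: Cancellation.}
For $v\in B_2$, \eqref{e.cancel} gives
\[
\bar c(v):=\pv\int(\bar K(v,w)-\bar K(v+w,w))\dd w
=\tau c_g(\tilde v)-\tau\int_{|A^{-1}w|>\rho}(K_g(\tilde v,w)-K_g(\tilde v+w,w))\dd w .
\]
The part of the last term of the integrand with $|w|>1$ contributes at most $C\tau R^{2s}\lesssim1$, by \eqref{e.adj1}. The rest of the integral is controlled by \eqref{e.key}. Hence $|\bar c|\lesssim1$, and \eqref{e.c1} follows by \eqref{e.sandwich}. Moreover, for $\varphi$ supported in $B_2$,
\[
-2\int\varphi\,\cL\varphi\dd v=\iint(\varphi(v+w)-\varphi(v))^2\bar K(v,w)\dd w\dd v+\int\bar c\,\varphi^2\dd v,
\]
where $\bar K=|w|^{-3-2s}$ for $|w|>1$ and all $v$. So \eqref{e.coer} follows from Lemma \ref{l.cone} with $r\to\infty$.

In \eqref{e.c2}, the terms $\bar K(v,w)$ and $\nu J$ drop out by evenness. By \eqref{e.sandwich}, replacing $w1_{B_r}(w)$ with $w\chi_r(w)$ costs $O(r^{1-2s})$. As a function of $\tilde w$, the latter is odd, is supported in $B_\rho$, and has Lipschitz constant at most $CR/\rho$. By \eqref{e.adj3}, the remaining integral is at most $C\tau(R/\rho)\rho^{2-2s}R^{\gamma+2s-1}=C\rho$.
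\end{proof}

\begin{proposition}\label{p.reg}
Assume \eqref{e.g}, and let $h$ solve $Yh=Q(g,h)+\nu\cV h+F$ in $\Omega'\times B_1(v_0)$.
\begin{enumerate}
\item[(a)] If $g$ is smooth and compactly supported in $v$, $F=0$, and $h$ is bounded and $C^{1,1}$, then
\[
\|h\circ\cT\|_{C^\alpha(Q')}\leq C\|h\|_{L^\infty(\Omega'\times\R^3)}.
\]
\item[(b)] If $g$, $h$, and $F$ range over bounded families in $\cH_p$, and $h\in C^{2s+\alpha_0}_\ell(\Omega'\times B_1(v_0))$ for a fixed $\alpha_0>0$, then
\[
\|h\circ\cT\|_{C^{2s+\alpha}_\ell(Q_{1/2})}\leq CR^{5-p}.
\]
\end{enumerate}
The constants $C,\alpha>0$ depend only on $\Omega$, $\Omega'$, $p$, $M$, $\mu$, and, in (b), on $\alpha_0$ and the $\cH_p$ bounds.
\end{proposition}

\begin{proof}
The function $\bar h=\chi_2(v)\,h\circ\cT$ solves \eqref{e.linear} with kernel $\bar K$ and source
\[
\bar F=\tau(F+E)\circ\cT-\int_{|w|>1}\frac{\bar h(v+w)-\bar h(v)}{|w|^{3+2s}}\dd w,\quad
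E=c_gh+\int_{|A^{-1}w|>\rho}(h(v+w)-h(v))(K_g+\nu J)\dd w .
\]
In case (a), \eqref{e.key} gives $|\bar F|\lesssim\|h\|_{L^\infty}$, and Theorem \ref{t.dg} applies.

In case (b), $\bar h$ is compactly supported in $v$ and has Euclidean H\"older norm at most $CR^{-p}$. The domain of integration in $E$ does not depend on $z$ and lies in $\{|w|>\rho/R\}$. Applying \eqref{e.far} to $E$ and to its increments, as in Lemma \ref{l.bilinear}, we bound a H\"older norm of $\tau E$ on $\Omega'\times B_1(v_0)$ by
\[
C\tau(R/\rho)^{2s}R^{2s-p}=CR^{2s-\gamma-p}\leq CR^{5-p}.
\]
The same bound then holds for $\bar F$ on $Q_1$.

Finally, let $z_1,z_2\in Q_1$ and $\xi=\cT z_2-\cT z_1$. The difference $\bar K(z_2,w)-\bar K(z_1,w)$ vanishes for $|w|>1$. For $|w|\leq1$, it is the rescaled kernel of $G=g(\cdot+\xi)-g$, and $\vv^p|G|\lesssim|z_1-z_2|^\alpha$ at the relevant $(t,x)$. Step 1 above, with $G$ in place of $g$ and $\nu=0$, gives \eqref{e.Kholder} for some exponent. After decreasing the exponents, Theorem \ref{t.schauder} applies.
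\end{proof}

It remains to undo the change of variables. The set $\cT(Q')$ contains every $z$ with $t\leq t_0$ and $|z-z_0|\leq R^{-N_0}/C$. For such $z$, we use the Lipschitz bound on $\cT^{-1}$. For more distant $z$, we use the pointwise bound on $h$. Either way, a bound on first or second differences with exponent at most $2$ loses at most a factor $CR^{2N_0}$. Given two points, we take the later one as $z_0$. In view of \eqref{e.origin}, this shows that
\begin{equation}\label{e.gain}
\begin{gathered}
\text{a bounded family in $\cH_p$ that satisfies the conclusion of (b) for all $\Omega$ and $z_0$}\\
\text{is bounded in $\cS_{p-N}$, where $N=5+2N_0$.}
\end{gathered}
\end{equation}

\section{Existence of solutions}\label{s.exist}

\subsection{Construction of approximate solutions}
Let $\eta_n$ be a standard nonnegative mollifier on $\R^6$, supported in $B_{1/n}$. Take $n$ so large that $2\sqrt n+1\leq n/8$. We solve
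\begin{equation}\label{e.approx}
\begin{gathered}
\partial_tf^n=\chi_n(v)\big[Q(g^n,f^n)-v\cdot\nabla_xf^n\big]+n^{-3}\cV f^n,\\
g^n(t)=\eta_n*\big[\chi_{\sqrt n}(v)f^n\big((t-\tfrac1n)_+\big)\big],\qquad f^n(0)=\eta_n*(\fin1_{B_n}).
\end{gathered}
\end{equation}
Note that $g^n$ is supported in $|v|\leq n/8$.

\begin{lemma}\label{l.solve}
Problem \eqref{e.approx} has a nonnegative solution that belongs to $C^{1,1}_{\rm loc}([0,\infty);H^k(\R^6))$ for every $k$.
\end{lemma}

\begin{proof}
We argue by induction on the intervals $[j/n,(j+1)/n]$, with constants depending on $n$, $j$, and $k$. On such an interval, $g=g^n\geq0$ is already known and is Lipschitz in $t$ with values in every $H^k$. The equation is therefore linear, say $\partial_tf=\cA(t)f$.

Since $K_g\geq0$, we have $2hQ(g,h)\leq Q(g,h^2)+c_gh^2$. By \eqref{e.range}, $\chi_nQ(g,h^2)=\chi_nQ(g,\chi_{5n}h^2)$, so \eqref{e.adj2} gives $\int\chi_nhQ(g,h)\dd v\leq C\int h^2\dd v$. The transport term is skew-symmetric, and Plancherel's theorem applies to $\cV$. Thus
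\begin{equation}\label{e.energy}
(\cA h,h)_{L^2}\leq C\|h\|_{L^2}^2-c\|h\|_{L^2_xH^s_v}^2 .
\end{equation}
If $G$ is any $(x,v)$-derivative of $g$, then $|K_G|\leq C|w|^{-3-2s}$ for $|v|\leq2n$. By evenness and Minkowski's inequality,
\[
\|1_{|v|\leq2n}Q(G,h)\|_{L^2}\leq C\|h\|_{L^2_xH^{1+s}_v}\Big(1+\int\frac{\min(1,|w|^{1+s})}{|w|^{3+2s}}\dd w\Big)\leq C\|h\|_{L^2_xH^{1+s}_v}.
\]
So $\cA(t):H^{k+2}\to H^k$ is bounded and Lipschitz in $t$. For $|i|\leq k$, the collision terms in the commutator $[\partial^i,\cA]h$ carry at most $k-1$ derivatives on $h$, and the transport terms carry at most $k$. Hence
\[
\|[\partial^i,\cA]h\|_{L^2}\leq C\sum_{|l|\leq k}\|\partial^lh\|_{L^2_xH^s_v}.
\]
With \eqref{e.energy} and Young's inequality, this gives $(\cA h,h)_{H^k}\leq C\|h\|_{H^k}^2$.

We now apply Friedrichs' method. Let $\Pi_l$ be the Fourier projection onto $B_l\subset\R^6$. The linear ODE $\partial_tf_l=\Pi_l\cA f_l$ in $\Pi_lL^2$, with projected initial value, has a solution bounded in every $W^{1,\infty}_tH^k$ uniformly in $l$. A weak limit solves $\partial_tf=\cA f$, and the equation gives the stated time regularity.

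Finally, $f$ tends to zero as $|(x,v)|\to\infty$. At a negative minimum in $(x,v)$, we have $\partial_tf\geq\chi_nc_gf\geq Cf$. Gr\"onwall's inequality then gives $f\geq0$.
\end{proof}

\subsection{Decay estimates}

\begin{lemma}\label{l.decay}
There is $T_*>0$, depending only on $q$ and $\|\fin\|_q$, such that $f^n$ is bounded on $[0,T_*]\times\R^6$ uniformly in $n$ and, for every $p\geq q$ with $\fin\in L^\infty_p$,
\[
f^n(t,x,v)+g^n(t,x,v)\leq C_p\|\fin\|_p\vv^{-p}\qquad\text{for }t\leq T_*,\ |v|\leq2n.
\]
\end{lemma}

\begin{proof}
We drop the index $n$. Let $\phi_p=\vv^{-p}+n^{-p}$, which is comparable to $\vv^{-p}$ for $|v|\leq2n$, and let
\[
M_p(t)=\max_{[0,t]\times\R^6}f/\phi_p .
\]
The maximum exists because $f$ vanishes at infinity, and $M_p$ is locally Lipschitz. Also $M_p(0)\lesssim\|\fin\|_p$ and $\|g(t)\|_p\lesssim M_p(t)$.

If $M_p'(t)>0$, then the maximum is attained at a point $(t,x,v)$, where $M_p'\phi_p\leq\partial_tf$ and $\nabla_xf=0$. At this point, $\cV f\leq M_p\cV\phi_p\lesssim M_p\phi_p$ and $c_gf\lesssim M_qM_p\phi_p$. If $|v|\leq2n$, we must also bound $L_gf$, and we split the integral into three regions.
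\begin{itemize}
\item If $|w|\leq\vv/2$, then $f(v+w)+f(v-w)-2f(v)\leq CM_p\vv^{-p-2}|w|^2$. By \eqref{e.sphere}, the contribution is at most $C\|g\|_qM_p\phi_p$.
\item If $|w|>\vv/2$ and $\br{v+w}>\vv/2$, then $f(v+w)\lesssim M_p\phi_p(v)$, and \eqref{e.sphere} gives the same bound.
\item If $\br{v+w}\leq\vv/2$, then \eqref{e.inward} bounds the contribution by $C\|g\|_p\vv^{-p}\int_{B_n}f\dd v\lesssim M_pM_q\phi_p$.
\end{itemize}
Altogether, $M_p'\leq C_p(1+M_q)M_p$ almost everywhere. The case $p=q$ shows that $M_q(t)\leq2M_q(0)$ up to a time $T_*=c_q/(1+\|\fin\|_q)$. For general $p$, apply Gr\"onwall's inequality on $[0,T_*]$.
\end{proof}

From now on, $D=(0,T_*)\times\R^3$ with this $T_*$, and $T=T_*/2$.

\subsection{Lower bounds}

\begin{lemma}\label{l.lower}
For each compact subset of $D\times\R^3$, there are $\mu>0$ and $n_0$ such that $f^n,g^n\geq\mu$ on it for all $n\geq n_0$. These constants depend only on the set and on $q$, $\|\fin\|_q$, $\delta$, $r_0$, $x_m$, and $v_m$.
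\end{lemma}

\begin{proof}
Let $P$ be the set of points of $D\times\R^3$ having a neighborhood on which $f^n\geq\mu$ for all $n\geq n_0$, where the neighborhood, $\mu>0$, and $n_0$ can be chosen uniformly over all data with the given parameters. The set $P$ is open. On its compact subsets, both $f^n$ and $g^n$ are uniformly positive for large $n$. We must show that $P=D\times\R^3$.

Let $\cL_n=L_{g^n}+n^{-3}\cV$, so that $Yf^n\geq\cL_nf^n$ for $|v|\leq n$. By \eqref{e.sphere} and Lemma \ref{l.decay},
\begin{equation}\label{e.bump}
|\cL_n\psi|\lesssim\vv^{2s}r^{-2s}\qquad\text{whenever }|\psi|\lesssim1\text{ and }|D_v^2\psi|\lesssim r^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 1: Collisions.}
Suppose that $u_0\perp w_0$, that $0<|w_0|<|u_0|$, and that $(t_0,x_0,v_0+u_0)$ and $(t_0,x_0,v_0+w_0)$ lie in $P$. We claim that $z_0\in P$.

By the definition of $K_g$, there are a neighborhood $U$ of $z_0$, a ball $W$ around $w_0$, and $\kappa>0$ such that, for $z\in U$, $w\in W$, and large $n$,
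\[
f^n(t,x,v+w)\geq\kappa,\qquad K_{g^n}(z,w)\geq\kappa,\qquad(t,x,v+w)\notin U.
\]
Fix $0\leq\psi\in C_c^\infty(U)$ with $\psi(z_0)=1$. If $H=f^n-\varepsilon\psi$ is negative somewhere, then it attains a negative minimum in $U$. There $YH=0$, while the jumps in $W$ give $\cL_nH\geq\kappa^2|W|$. Hence, at that point,
\[
\kappa^2|W|\leq\cL_nH-YH\leq\varepsilon(Y\psi-\cL_n\psi)\leq C\varepsilon .
\]
This fails for a small $\varepsilon>0$ independent of $n$. So $f^n\geq\varepsilon\psi$, which proves the claim.

Now suppose that the fiber of $P$ over $(t_0,x_0)$ contains a ball $B_r(v_1)$, and let $0<|v_0-v_1|<\sqrt2\,r$. Write $v_1-v_0=w_0+u_1$ with $w_0\perp u_1$ and $|w_0|=|u_1|<r$. Both $v_0+w_0$ and $v_0+u_1$ lie in $B_r(v_1)$. The claim applies with $u_0$ a slight dilation of $u_1$, so the fiber contains $B_{\sqrt2r}(v_1)$. Thus each fiber is empty or all of $\R^3$. In other words, $P=D_+\times\R^3$ with $D_+\subset D$ open.

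\smallskip\noindent\emph{Step 2: Transport.}
Suppose that $f^n(t_0)\geq\mu\zeta$ with $\zeta\in C_c^\infty(\R^6)$, and let $\psi=\zeta(x-(t-t_0)v,v)$, so that $Y\psi=0$. If $|\cL_n\psi|<\Lambda$ on the support of $\psi$ for $t_0\leq t\leq t_1$, then for large $n$,
\begin{equation}\label{e.transport}
f^n\geq\mu\big(\psi-\Lambda(t-t_0)\big)\qquad\text{for }t_0\leq t\leq t_1 .
\end{equation}
Otherwise, the difference $H$ of the two sides has a negative minimum in the support of $\psi$ with $t>t_0$. There $YH-\cL_nH\leq0$, whereas $YH-\cL_nH\geq\mu(\Lambda+\cL_n\psi)>0$.

Taking $t_0=0$ and $\zeta$ a bump supported in $B_{r_0/2}(x_m,v_m)$, we find that $(t,x_m+tv_m)\in D_+$ for all small $t>0$.

Next, suppose that $\{t_0\}\times\overline B_r(x_0)\subset D_+$, and let $0<\epsilon\leq r$ with $t_0+\epsilon<T_*$. Take $V=2r/\epsilon$ and $\zeta=\chi_{r/2}(x-x_0)\chi_V(v)$. For $t-t_0\leq2\epsilon$, we have $|D_v^2\psi|\lesssim V^{-2}$, and $\vv\lesssim V$ on the support of $\psi$. By \eqref{e.bump}, we can take $\Lambda$ independent of $r$ and $\epsilon$. If $\epsilon<1/\Lambda$, then \eqref{e.transport} shows that $(t_0+\epsilon,x_0+\epsilon v,v)\in P$ for $|v|\leq V$. Therefore
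\[
\{t_0+\epsilon\}\times\overline B_{2r}(x_0)\subset D_+ .
\]
Given $t_1\in(0,T_*)$, start from a small ball at some time $t_0<t_1$, and take $j$ steps of length $(t_1-t_0)/j$. For large $j$, this gives $\{t_1\}\times\overline B_{2^jr}(x_0)\subset D_+$. Hence $D_+=D$.
\end{proof}

\subsection{Regularity of $f^n$ and convergence as $n\to\infty$}
Let $p\geq q$ be any exponent with $\fin\in L^\infty_p$, and fix $p'\in(3+2s,p)$. Set $h^n=\chi_{n/4}(v)f^n$. By \eqref{e.range},
\begin{equation}\label{e.hn}
Yh^n=Q(g^n,h^n)+n^{-3}\cV h^n\qquad\text{for }|v|<n/16 .
\end{equation}

By Lemmas \ref{l.decay} and \ref{l.lower}, $g^n$ satisfies \eqref{e.g} on any compact $\Omega'\subset D$ for large $n$. Proposition \ref{p.reg}(a) therefore applies to $f^n$, with $\nu=n^{-3}$, whenever $\br{v_0}\leq n-1$. Undoing the change of variables and using Lemma \ref{l.decay}, we obtain, locally uniformly in $(t,x)\in D$,
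\[
|f^n(z+\xi)-f^n(z)|\leq C\min\big(\vv^{2N_0}|\xi|^\alpha,\ \vv^{-p}\big)\qquad\text{for }|v|\leq3n/4,\ |\xi|\leq1/C .
\]
Take a geometric mean of the two bounds, with a small weight on the first. This shows that $h^n$ and $g^n$ are bounded in $\cH_{p'}$. Proposition \ref{p.reg}(b), applied to \eqref{e.hn}, now gives
\begin{equation}\label{e.hnreg}
\|h^n\circ\cT\|_{C^{2s+\alpha}_\ell(Q_{1/2})}\leq C\br{v_0}^{5-p'}
\end{equation}
for each $z_0\in\Omega\times\R^3$ and all large $n$, with $C$ and $\alpha$ independent of $z_0$.

By the Arzel\`a--Ascoli theorem, a subsequence of $h^n$ converges locally uniformly in $D\times\R^3$ to some $f\geq0$, and $g^n$ has the same limit. We fix this subsequence, which does not depend on $p$, and set $f(0)=\fin$. The limit inherits the bounds of Lemmas \ref{l.decay} and \ref{l.lower}, the $\cH_{p'}$ bound, and \eqref{e.hnreg}. By \eqref{e.gain},
\begin{equation}\label{e.base}
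f\in\cH_{p'}\cap\cS_{p'-N}.
\end{equation}
Every point of $D\times\R^3$ is interior to one of the sets $\cT(Q_{1/2})$. A finite covering, with $p=q$, gives the estimate in Theorem \ref{t.main}(a). Its exponent depends on $\Omega$ only through the projection of $\Omega$ to $D$.

We next pass to the limit in \eqref{e.hn}. On compact sets, \eqref{e.hnreg} gives $|Q(g^n,h^n)-Q^r(g^n,h^n)|\lesssim r^\alpha$ as in \eqref{e.near}, and likewise for $f$. Since $g^n,h^n\to f$ in $L^\infty_{p'}(\R^3_v)$, locally uniformly in $(t,x)$, \eqref{e.far} gives $Q^r(g^n,h^n)\to Q^r(f,f)$ for each $r$. Thus $Q(g^n,h^n)\to Q(f,f)$ locally uniformly. Also $n^{-3}\cV h^n\to0$ locally uniformly. Integrating \eqref{e.hn} along characteristics, we conclude that $Yf$ exists, is continuous, and equals $Q(f,f)$. This proves part (a).

For part (c), multiply \eqref{e.hn} by $\varphi$ and integrate by parts. We have $h^n(0)\to\fin$ in $L^1_{\rm loc}$, and the term $n^{-3}\int h^n\cV\varphi$ tends to zero. By \eqref{e.adj2} and $q>3+2s$, the integrals $\int\varphi\,Q(g^n,h^n)\dd v$ are bounded uniformly in $n$, $t$, and $x$. For $t>0$, they converge to $\int\varphi\,Q(f,f)\dd v$. Dominated convergence gives \eqref{e.data}.

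\subsection{Higher regularity}
For $y=(y_1,y_2)\in\R^6$ with $0<|y|\leq1$, define
\[
S_yh(t,x,v)=h(t,x+y_1+ty_2,v+y_2),\qquad\Delta_y=S_y-I,\qquad f_{j,y}=|y|^{-j\beta}\Delta_y^jf .
\]
The Galilean translation $S_y$ commutes with $Y$ and $Q$, and it preserves $C^\kappa_\ell$ and boundedness in $\cS_p$. Since $\Delta_yQ(g,h)=Q(g,\Delta_yh)+Q(\Delta_yg,S_yh)$, we have
\begin{equation}\label{e.diff}
Yf_{j,y}=Q(f,f_{j,y})+\sum_{i=1}^j\binom ji Q\big(f_{i,y},S_y^if_{j-i,y}\big).
\end{equation}

Let $p_j=p'-N-j(N+2)$. We claim that the family $\{f_{j,y}\}_y$ is bounded in $\cS_{p_j}$ as long as $p_j>3+2s$. The case $j=0$ is \eqref{e.base}. Assume the claim for indices less than $j$, and let $h=f_{j-1,y}$. Locally in $(t,x)$, we have $|\Delta_yh|\lesssim\vv^{-p_{j-1}}|y|^{2\beta}$ and
\[
|\Delta_yh(z+\xi)-\Delta_yh(z)|\lesssim\vv^{-p_{j-1}}\min(|y|,|\xi|)^{2\beta}\leq\vv^{-p_{j-1}}|y|^\beta|\xi|^\beta .
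\]
So $f_{j,y}$ is bounded in $\cH_{p_{j-1}}$. By Lemma \ref{l.bilinear}, the sum in \eqref{e.diff} is bounded in $\cH_{p_{j-1}-2}$. Being a combination of Galilean translates of $f$, each $f_{j,y}$ has the qualitative regularity required in Proposition \ref{p.reg}(b). That proposition, with $g=f$ and $\nu=0$, and \eqref{e.gain} prove the claim.

In particular, $|\Delta_y^jf|\lesssim\vv^{-p_j}|y|^{j\beta}$. For fixed $t$, the map $y\mapsto(y_1+ty_2,y_2)$ is a linear isomorphism, so this is a bound on ordinary $j$-th differences in $(x,v)$. By Lemma \ref{l.diff}, all $(x,v)$-derivatives of $f$ of order less than $j\beta$ are $O(\vv^{-p_j})$, locally uniformly in $(t,x)\in D$. Except for those of top order, they are continuous in all variables, by interpolation with the continuity of $f$.

Time derivatives come from $\partial_tf=Q(f,f)-v\cdot\nabla_xf$ and the Leibniz rule. By Lemma \ref{l.kernel},
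\[
\|Q(g,h)\|_{\kappa-2}\lesssim\|g\|_\kappa\big(\|h\|_\kappa+\|D_v^2h\|_\kappa\big)\qquad\text{for }\kappa>3+2s.
\]
So each time derivative costs two $(x,v)$-derivatives and at most three powers of $\vv$, where one power is spent on continuity in the weighted norm. To bound $D^kf$ in $L^\infty_m$, it thus suffices to take $j$ with $j\beta>2|k|+1$ and $p'$ with $p_j\geq m+3|k|+6$. Since $\beta$ and $N$ depend only on $s$, this is possible when $\fin\in L^\infty_{q(k,m)}$, with $p=\max(q,q(k,m))$ and $C_s$ large enough. This proves part (b) and completes the proof of Theorem \ref{t.main}.\qed

\appendix
\section{Technical lemmas}\label{s.app}

The first lemma is the usual chaining argument for a fixed cone. Far more general versions appear in \cite{ISharnack,ChS}.

\begin{lemma}\label{l.cone}
Let $\cC$ be as in Lemma \ref{l.cov}. For every $r>0$,
\[
\iint_{B_{r/2}\times B_{r/2}}\frac{|\varphi(v)-\varphi(v')|^2}{|v-v'|^{3+2s}}\dd v\dd v'\lesssim\iint_{B_r\times B_r}\frac{|\varphi(v)-\varphi(y)|^2}{|v-y|^{3+2s}}1_\cC(y-v)\dd v\dd y .
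\]
\end{lemma}

\begin{proof}
Given $v,v'\in B_{r/2}$, let $d=|v-v'|$ and $\bar v=(v+v')/2$, and choose a unit vector $e'$ orthogonal to $e$ and $v-v'$. Let $y\in B_{d/20}(\bar v+\frac23de')$. The vectors $y-v$ and $y-v'$ have $e$-component at most $0.55d$ in absolute value and $e'$-component at least $0.6d$. So they lie in $\cC$ and have length comparable to $d$. Since $|\bar v|^2+d^2/4<r^2/4$, we also have $|y|\leq|\bar v|+\frac34d<r$.

Average the inequality $|\varphi(v)-\varphi(v')|^2\leq2|\varphi(v)-\varphi(y)|^2+2|\varphi(v')-\varphi(y)|^2$ over such $y$. By symmetry, the left side of the lemma is at most
\[
C\iint_{B_r\times B_r}|\varphi(v)-\varphi(y)|^21_\cC(y-v)\int_{|v'-v|\approx|y-v|}|v-v'|^{-6-2s}\dd v'\dd v\dd y,
\]
and the inner integral is comparable to $|v-y|^{-3-2s}$.
\end{proof}

The second lemma is the classical characterization of H\"older--Zygmund spaces by differences.

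\begin{lemma}\label{l.diff}
Let $\varphi$ be continuous on $B_2\subset\R^6$, with $|\varphi|\leq M$. Suppose that its $j$-th differences with step $y$ are bounded by $M|y|^\kappa$ for $|y|\leq y_0$. Then $\|\varphi\|_{C^l(B_1)}\leq CM$ for each integer $l<\kappa$, with $C$ depending on $j$, $l$, $\kappa$, and $y_0$.
\end{lemma}

\begin{proof}
Fix a mollifier $\eta$ with sufficiently small support. For $r\leq1$, set
\[
P_r\varphi(X)=\sum_{i=1}^j(-1)^{i+1}\binom ji\int\varphi(X+iry)\eta(y)\dd y .
\]
Up to sign, $\varphi-P_r\varphi$ is an average of $j$-th differences, so it is $O(Mr^\kappa)$. The operators $P_r$ are convolutions with smooth kernels at scale $r$, and they commute. Hence
\[
P_{r/2}\varphi-P_r\varphi=P_{r/2}(\varphi-P_r\varphi)-P_r(\varphi-P_{r/2}\varphi)
\]
has $C^l(B_1)$ norm $O(Mr^{\kappa-l})$. Sum over dyadic $r$ and add $P_1\varphi$.
\end{proof}

\end{document}
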